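# List edge and list total colouring of planar graphs with Δ ≥ 10 and of k-degenerate graphs with Δ ≥ 11k

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every planar graph of maximum degree $\Delta\ge10$ is $\Delta$-edge-choosable and totally $(\Delta+1)$-choosable. The best previous threshold was $\Delta\ge12$, due to Borodin, Kostochka and Woodall (1997). We obtain the same conclusions for every $k$-degenerate graph with $\Delta\ge11k$. Previous thresholds were quadratic in $k$, even for graphs of treewidth $k$.

## 1. Introduction

Graphs are finite and simple. We write $\mathrm{ch}'(G)$ for the least $q$ such that the edges of $G$ can be properly coloured from any lists of size $q$. The parameter $\mathrm{ch}''(G)$ is defined likewise for total colourings, in which vertices and edges are coloured and adjacent or incident elements differ. Clearly $\mathrm{ch}'\ge\chi'\ge\Delta$ and $\mathrm{ch}''\ge\chi''\ge\Delta+1$. The List Edge Colouring Conjecture asserts that $\mathrm{ch}'=\chi'$. Its total analogue was recently disproved by Noel [11].

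### Previous results

**Planar graphs.** Borodin, Kostochka and Woodall [3] proved that $\mathrm{ch}'=\Delta$ and $\mathrm{ch}''=\Delta+1$ when $\Delta\ge12$. Another proof of the edge statement appears in [5]. To our knowledge, this threshold has been lowered only under additional hypotheses, such as restrictions on short cycles [2]. Bonamy [1] proved $\mathrm{ch}'\le\Delta+1$ for $\Delta\ge8$. Without lists, $\chi'=\Delta$ for $\Delta\ge7$ [12] and $\chi''=\Delta+1$ for $\Delta\ge9$ [9].

**Degenerate graphs.** A graph is *$k$-degenerate* if its vertices can be ordered so that each has at most $k$ earlier neighbours. Vizing [13] showed that such a graph has $\chi'=\Delta$ if $\Delta\ge2k$. For lists, the known general sufficient condition is $\Delta\ge\frac12\mathrm{mad}(G)^2$ (with $\Delta\ge3$), where mad is the maximum average degree [3, 14]. This gives the threshold $2k^2$.

For treewidth $k$, Bruhn, Lang and Stein [4] proved $\mathrm{ch}'=\Delta$ when $\Delta\ge(k+3)^2/2$; see also [10]. They pointed out that a linear threshold should suffice.

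### New results

**Theorem 1.** *Let $D\ge10$ and let $G$ be a planar graph with $\Delta(G)\le D$. Then $\mathrm{ch}'(G)\le D$ and $\mathrm{ch}''(G)\le D+1$.*

This settles the List Edge Colouring Conjecture, and its total analogue, for planar graphs of maximum degree 10 and 11.

**Theorem 2.** *Let $G$ be $k$-degenerate, where $k\ge1$.*

*(a) If each edge $uv$ has a list of at least $\max\{d(u),d(v),11k\}$ colours, then $G$ has a proper edge colouring from these lists.*

*(b) If each edge $uv$ has at least $\max\{d(u),d(v),11k\}+1$ colours and each vertex has at least $2k+1$, then $G$ has a total colouring from these lists.*

*In particular, if $\Delta\ge11k$, then $\mathrm{ch}'(G)=\Delta$ and $\mathrm{ch}''(G)=\Delta+1$.*

Degeneracy is at most the treewidth and at most the maximum average degree. So Theorem 2 gives a linear threshold in both parameters.

### Method

The strategy for Theorem 1 has a parallel in the work of Kang, Sereni and Stehlík [8] on edge-face colouring. They colour flexible elements last. Their key lemma deletes all the "loose" edges around a face at once and gives priority to the constrained element. It then reads the failure to extend the colouring as a counting inequality, which allows vertices of large degree to conserve charge.

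Our argument is global. We delete a whole family of small vertices and assign priorities to their edges. The resulting inequality (Proposition 7) shows that the charge kept by vertices of large degree covers all deficits.

The extension tool is Galvin's kernel method [7], whose application to the edges at small vertices is due to [3]. Lemma 5 is essentially a criterion from [3], and [4] suggested exploiting that criterion further. Theorem 2 also gives constrained elements priority, but its proof is independent and works by reserving colours.

We use Hall's theorem with integer capacities, including the consequence that a fractional assignment yields an integral one. We also use the following form of Galvin's theorem.

**Lemma 3** (Galvin [7]). *Suppose each vertex of a bipartite graph linearly orders its incident edges by preference. Suppose the list of each edge $e$ is larger than the number of edges preferred to $e$ at one of its ends. Then the edges can be properly coloured from their lists.*

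*Proof.* For each colour in turn, give it to a stable matching [6] among the uncoloured edges whose lists contain it. Whenever an uncoloured edge misses a colour of its list, an edge preferred to it becomes coloured. ∎

## 2. Planar graphs

We prove both assertions of Theorem 1 together. Fix $D\ge10$, and take a counterexample $G$, with its lists, minimising $|V|+|E|$. Then $G$ is connected and has an edge. Embed it in the sphere.

A *$j$-vertex* is a vertex of degree $j$, and $n_j$ is the number of them. A vertex is *small* if its degree is at most 4, and *tiny* if its degree is at most 3. Put $s(y)=D-d(y)$. For a vertex set $X$, let $d_X(y)$ be the number of neighbours of $y$ in $X$.

### 2.1 Reductions

**Lemma 4.** *If $uv$ is an edge and $d(u)\le5$, then $d(u)+d(v)\ge D+2$.*

*Proof.* Otherwise, colour $G-uv$. At most $D-1$ edges are adjacent to $uv$, so in the edge case we can colour $uv$. In the total case, first uncolour $u$. Then $uv$ has at most $D$ forbidden colours, and afterwards $u$ has at most $10\le D$. ∎

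Thus $G$ has minimum degree at least 2, and the ends of every edge have degree sum at least 12. A neighbour $y$ of a small vertex $x$ satisfies
$$s(y)\le d(x)-2\qquad\text{and}\qquad d(y)\ge8 .$$
In particular, the small vertices are independent.

**Lemma 5.** *Let $X$ be a nonempty set of small vertices. It is impossible to give the edges at each $x\in X$ the distinct ranks $0,\dots,d(x)-1$ so that the following holds.*

**(R)** *Whenever $y\in N(X)$ is incident with an edge of rank $r$, it is incident with at least $r-s(y)$ edges of rank less than $r$.*

*Proof.* Suppose such ranks exist, and colour $G-X$. In both cases, each edge $xy$ with $x\in X$ retains at least $d_X(y)+s(y)$ colours.

List the ranked edges at $y$ as $e_0,e_1,\dots$ in nondecreasing order of rank. By (R), the rank of $e_i$ is at most $i+s(y)$. Let $y$ prefer larger indices, and let the vertices of $X$ prefer smaller ranks. The number of edges preferred to $e_i$ is at most
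$$(d_X(y)-1-i)+(i+s(y))<d_X(y)+s(y).$$
So Lemma 3 colours these edges. In the total case, we colour $X$ last; each of its vertices has at most 8 forbidden colours. ∎

In particular, **no even cycle has a 2-vertex in every second position**. Otherwise, rank its edges alternately 0 and 1.

### 2.2 Links and patches

A *corner* is the angle between two consecutive edges at a vertex.

A *link* is an open disc that contains no vertex and is bounded by a 4-cycle $xyx'y'$ of $G$ with $x,x'$ small. It *joins* its *ends* $x,x'$ and *passes through* $y,y'$. A link is either a face of length 4, or two triangular faces together with their common edge $yy'$. It occupies one corner at each end. Each corner of a small vertex lies in at most one link.

Let $y$ have a small neighbour. The links through $y$ form the edges of a graph $\Gamma_y$ on the small neighbours of $y$. Each such link joins two small neighbours that are consecutive around $y$, with at most one further edge of $G$ between them. This gives:

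**(W)** *Either $\Gamma_y$ is a disjoint union of paths, or it is a single cycle of length $m\ge d(y)/2$. In the latter case $m\ge4$, and $m\ge5$ if $s(y)\le1$.*

A *cluster* is a component of the graph whose vertices are the 4-vertices and whose edges are the links between them. It is *closed* if every corner of each of its vertices lies in a link. A *patch* is either

- a single link joining two tiny vertices, or
- the set of all links with an end in a given closed cluster.

The *members* of a patch are the ends of its links. Each link, and each 4-vertex, belongs to at most one patch. Let $p$ be the number of patches.

**Lemma 6.** *Every patch has a tiny member.*

*Proof.* Otherwise, some closed cluster $K$ has links only to itself. By (W), each vertex of $N(K)$ has at least four neighbours in $K$. The edges at $K$ then form a simple bipartite planar graph of minimum degree at least 4, which is impossible. ∎

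The main step is the following inequality.

**Proposition 7.** $\;n_2+p\le n_D$.

We first deduce the theorem from it.

### 2.3 Discharging

Give each vertex $v$ charge $d(v)-4$, and each face of length $\ell$ charge $\ell-4$. By Euler's formula, the total is $-8$. Define $\gamma(v)$ as follows.

| $d(v)$ | $\le4$ | $5$ | $6$ | $7$ | $\ge8$ |
|---|---|---|---|---|---|
| $\gamma(v)$ | $0$ | $1/5$ | $1/3$ | $3/7$ | $1/2$ |

Apply two rules.

1. Each vertex $v$ sends $\gamma(v)$ to the face at each of its corners.
2. Each 2-vertex takes 1 from one incident face of length at least 4.

The face in the second rule exists, since otherwise the neighbours of the 2-vertex would have degree 2.

Tiny vertices end with charge $-1$, and all other vertices end with nonnegative charge. Each $D$-vertex keeps at least 1, and each $(D-1)$-vertex keeps at least $1/2$.

Let $\mu(f)$ be the final charge of a face $f$. Let $\rho(f)$ be the number of its corners at vertices of degree at least 3.

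**Lemma 8.** *Every face $f$ has $\mu(f)\ge0$.*

*Proof.* The 2-vertices are independent, and no 4-cycle contains two of them. So if $\rho(f)\le2$, then $f$ is a triangle with degrees $2,D,D$, and $\mu(f)=0$. In all cases,
$$\mu(f)\ge\rho(f)-4+\sum\gamma(v),\tag{1}$$
where the sum is over the corners of $f$. This settles the case $\rho(f)\ge4$.

If $\rho(f)=3$, any two of the three vertices counted are adjacent or both have degree $D$. So their degrees sum to at least 12. According as the least of the three degrees is at most 4, equal to 5, or at least 6, the sum in (1) is at least $\frac12+\frac12$, $\frac15+\frac67$, or $3\cdot\frac13$. ∎

There is a tiny vertex, because the total charge is negative. Let $F$ be the plane graph formed by the edges at tiny vertices, and call its faces *regions*. The charge of a region is the sum of $\mu(f)$ over the faces $f$ of $G$ inside it.

**Lemma 9.** *If a corner of a small vertex lies in no link, then the region containing that corner has charge at least $1/2$.*

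*Proof.* Let the corner be $yxy'$, in the face $f$. If $f$ has length at least 4, put $g=f$ and $Q=yxy'$. Otherwise, let $g$ be the face on the other side of the edge $yy'$, and put $Q=yy'$. In both cases $g$ lies in the same region as $f$, and it receives $1/2$ from each of $y,y'$.

If $\rho(g)\ge4$, then $\mu(g)\ge1$. So assume $\rho(g)\le3$, and consider the part of the boundary walk of $g$ complementary to $Q$. It has at least one internal vertex. If it has two or more, then these include a 2-vertex and a neighbour of that vertex, which has degree $D$. Then $\mu(g)\ge1/2$ by (1).

We may therefore assume that this part is $y'zy$, where $z\ne x$ since $d(y)>2$. The vertex $z$ is not small, since our corner lies in no link. Hence $\rho(g)=3$ and $\mu(g)\ge\gamma(z)$. We are done unless $5\le d(z)\le7$.

In that case, all neighbours of $z$ have degree at least 5, so all faces at $z$ lie in our region. If one of them has $\rho\ge4$, its charge is at least $3/5$. Otherwise they all have $\rho=3$, and so they are $d(z)$ distinct faces.

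Each neighbour $u$ of $z$ satisfies $\gamma(u)+\gamma(z)\ge\frac15+\frac37=\frac{22}{35}$. Hence the two faces next to $g$ around $z$ each have charge at least $\frac{22}{35}+\frac12-1=\frac9{70}$.

- If $d(z)\ge6$, the total is at least $\frac13+\frac9{35}>\frac12$.
- If $d(z)=5$, the remaining two faces each have at least $\frac15+\frac67-1=\frac2{35}$. The total is at least $\frac15+\frac9{35}+\frac4{35}>\frac12$. ∎

**Proof of Theorem 1, assuming Proposition 7.** Each patch lies in a single region. We claim that every region of charge less than $1/2$ contains a patch.

Such a region contains a corner of a tiny vertex, and this corner lies in a link by Lemma 9. If the other end of the link is tiny, the link is a patch. Otherwise, the other end belongs to a cluster inside the region, and Lemma 9 shows that this cluster is closed. This proves the claim.

If there are $r$ regions, the faces therefore have total charge at least $(r-p)/2$. The graph $F$ has $2n_2+3n_3$ edges and at most $n_2+n_3+n_{D-1}+n_D$ vertices. Euler's formula gives
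$$r\ge n_2+2n_3-n_{D-1}-n_D+2 .$$
Summing all final charges,
$$-8\;\ge\;-n_2-n_3+n_D+\tfrac12n_{D-1}+\tfrac12(r-p)\;\ge\;\tfrac12(n_D-n_2-p)+1\;\ge\;1,$$
a contradiction. ∎

### 2.4 Proof of Proposition 7

For a set $X$ of small vertices, let $w(X)$ be the number of 2-vertices in $X$ plus the number of patches with all their members in $X$. Let $\nu(X)$ be the number of $D$-vertices in $N(X)$. It suffices to prove that $w(X)\le\nu(X)$ for every $X$.

Suppose not, and let $X$ be inclusion-minimal with $w(X)>\nu(X)$. Then $X\neq\emptyset$. Call a patch *present* if all its members lie in $X$. For nonempty $S\subseteq N(X)$, put
$$\operatorname{loss}(S)=w(X)-w(X\setminus N(S)).$$
This counts the 2-vertices of $X$ adjacent to $S$ and the present patches with a member adjacent to $S$. By minimality,
$$\operatorname{loss}(S)>|\{y\in S:s(y)=0\}|.\tag{2}$$

We try to construct ranks satisfying (R). The obstruction will yield a set $S$ violating (2).

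**Step 1. Every 4-vertex of $X$ belongs to a present patch.**

Otherwise, deleting it from $X$ leaves $w$ unchanged and does not increase $\nu$.

Consequently, if $x\in X$ is a 4-vertex adjacent to $y$, then $x$ has two distinct neighbours in $\Gamma_y$, and both lie in $X$.

**Step 2. Every $y\in N(X)$ satisfies $d_X(y)+s(y)\ge2$.**

Otherwise $s(y)=0$ and $y$ has a unique neighbour $x\in X$. No link of a present patch passes through $y$, and $x$ is tiny by Step 1. If $d(x)=2$, then $x$ is in no present patch. If $d(x)=3$, it is in at most one. So $\operatorname{loss}(\{y\})\le1$, contrary to (2).

Call $y$ *thin* if $s(y)=0$ and $d_X(y)=3$.

**Step 3. Every 4-vertex $x\in X$ has a neighbour that is not thin.**

Suppose its neighbours $y_1,\dots,y_4$, in cyclic order, are all thin. Let $x_i$ be the other end of the link at the corner $y_ixy_{i+1}$, with indices modulo 4.

The neighbours of $y_i$ in $X$ are exactly $x_{i-1},x,x_i$. By (W), they induce a path in $\Gamma_{y_i}$ with middle vertex $x$. Step 1 therefore shows that each $x_i$ is tiny. So every corner of $x_i$ involves $y_i$ or $y_{i+1}$, and the only present patch containing $x_i$ is that of $x$.

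The $x_i$ are not all 2-vertices, since they would then form an excluded 8-cycle with the $y_i$. Hence $\operatorname{loss}(\{y_1,\dots,y_4\})\le1+3$, contrary to (2).

**Step 4. Choosing the edges of rank 3.**

We claim that we can declare one edge at each 4-vertex of $X$ *passive*, and all other edges at vertices of $X$ *active*, so that
$$\text{each }y\in N(X)\text{ with a passive edge has at least }3-s(y)\text{ active edges.}\tag{3}$$

For this we must assign each 4-vertex of $X$ to a neighbour, where such a neighbour $y$ has capacity $d_X(y)+s(y)-3$. A fractional assignment suffices, and we use the following one.

- If $x$ is linked to another 4-vertex, it divides weight 1 equally among those neighbours through which it has a link to a 4-vertex. There are at least two such neighbours.
- Otherwise, $x$ puts weight 1 on a neighbour that is not thin.

Suppose the neighbours of $y$ in $X$ consist of $b\ge1$ vertices of degree 4 and $t$ tiny vertices. Write $s=s(y)$. The capacity of $y$ is $b+t+s-3$, and $s\le1$ if $t\ge1$. We check the load on $y$ using Step 1 and (W).

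- **$t=0$.** Then $\Gamma_y$ is a cycle of length $b$, and $b+s\ge5$. Each of the $b$ vertices has at least two links to 4-vertices, so it divides its weight among at least three neighbours. The load is at most $b/3\le b+s-3$.
- **$t=1$.** Then $\Gamma_y$ is a cycle of length $b+1\ge5$, and each of the $b$ vertices is linked to a 4-vertex. The load is at most $b/2\le b-2$.
- **$t=2$.** If two of the $b$ vertices are adjacent in $\Gamma_y$, the load is at most $b-1$. Otherwise, each is adjacent in $\Gamma_y$ to both tiny vertices. Since $s\le1$, the graph $\Gamma_y$ has no 4-cycle, so $b=1$. Now either $s=1$ and the capacity is 1, or $y$ is thin and its load is 0.
- **$t\ge3$.** The load is at most $b$.

In each case the capacity is respected, which proves the claim.

**Step 5. An obstruction to choosing the edges of rank 2.**

Let $a(y)$ be the number of active edges at $y\in N(X)$, and put
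$$c(y)=a(y)+s(y)-2 .$$
By Step 2 and (3), $c(y)\ge0$. Every vertex of $X$ of degree at least 3 has exactly three active edges.

Suppose each of these vertices can select an active edge so that each $y$ receives at most $c(y)$ selected edges. Give rank 3 to the passive edges and rank 2 to the selected edges. Each $x\in X$ now has two unranked edges, and each $y$ has at least $2-s(y)$.

Regard the two unranked edges at each $x$ as one edge of a multigraph on $N(X)$. Orient this multigraph so that in-degree and out-degree differ by at most 1 at every vertex. Give rank 0 to the edge from $x$ to the head, and rank 1 to the other. Each $y$ with $s(y)=0$ then has an edge of rank 0. Together with (3), this gives (R), contradicting Lemma 5.

Hall's theorem therefore yields a nonempty set $B\subseteq X$ of vertices of degree at least 3 such that
$$\sum_{y\in S}c(y)\le|B|-1,\tag{4}$$
where $S$ is the set of vertices joined to $B$ by active edges. Choose $B$ inclusion-minimal. Let $H$ be the plane graph formed by the active edges at $B$. By minimality, $H$ is connected.

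Also $d_H(y)\ge c(y)+1$ for each $y\in S$. Otherwise, removing the $H$-neighbours of $y$ from $B$ would preserve (4), which the empty set does not satisfy. Thus $o(y):=a(y)-d_H(y)$ satisfies
$$0\le o(y)\le1-s(y)\qquad(y\in S).\tag{5}$$

Since $H$ has $3|B|$ edges, (4) can be rewritten as
$$2|B|+1+\sum_{y\in S}\bigl(o(y)+s(y)\bigr)\le2|S|.\tag{6}$$
The number of faces of $H$ is $\phi=2|B|-|S|+2$. By (5) and (6),
$$|\{y\in S:s(y)=0\}|=\sum_{y\in S}(1-s(y))\ge\sum_{y\in S}o(y)+\phi-1.\tag{7}$$

**Step 6. The right side of (7) is at least $\operatorname{loss}(S)$.**

Call a vertex of $X\setminus B$ *outer* if it has an active edge to $S$. Call a corner of $G$ at a vertex of $B$ *inner* if both its edges are active. A 3-vertex in $B$ has only inner corners. A 4-vertex in $B$ has two inner and two non-inner corners.

Each of the following is a face of $H$, and we call such faces *narrow*:

- a link whose corners at both ends are inner;
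- the disc formed by two links at an outer 2-vertex, when the corners at their other ends are both inner.

In the second case, the two other ends are distinct by (W).

Not every face of $H$ is narrow. Indeed, (6) gives $|S|>|B|$, so some $y\in S$ has $d_H(y)\le2$. An angle of a narrow face at $y$ has at most two edges of $G$ in its interior. If all faces were narrow, we would have $d(y)\le6$.

Give each narrow face one coin. Give each outer vertex one coin for each of its active edges to $S$. There are at most $\sum_{y\in S} o(y)+\phi-1$ coins, and we use them to pay for everything counted by $\operatorname{loss}(S)$.

A 2-vertex of $X$ adjacent to $S$ is outer, and it pays one coin for itself. Now let $P$ be a present patch with a member adjacent to $S$.

*Case (a): $P$ contains an outer 4-vertex.* That vertex pays for $P$, which is its only patch.

*Case (b): no link of $P$ passes through $S$.* A member adjacent to $S$ must then be a 3-vertex with exactly one neighbour in $S$. It is outer, and it pays for $P$. Only one of its corners avoids $S$, so it pays at most once in this way.

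*Case (c): neither (a) nor (b) holds.* We first prove:

> (∗) Some link of $P$ joins an inner corner either to another inner corner or to a vertex outside $B$.

Let $K$ be the set of 4-vertices of $P$ that lie in $B$. Suppose $K\neq\emptyset$ and (∗) fails. Then every inner corner of $K$ is linked to a non-inner corner of a vertex of $B$, necessarily in $K$. The two kinds of corner are equally numerous in $K$, so these links use all corners of $K$. Since a cluster is connected, $K$ is the whole set of members of $P$. This contradicts Lemma 6.

Suppose instead that $K=\emptyset$. As (a) fails, every edge between $S$ and a 4-vertex of $P$ is passive. Take a link of $P$ through some $y\in S$. Extend it in both directions in $\Gamma_y$, through 4-vertices, until tiny vertices are reached. All vertices encountered are members of $P$.

We do reach a tiny vertex, since otherwise $\Gamma_y$ would be a cycle of 4-vertices of $P$ and $y$ would have no active edge. The two tiny vertices reached are distinct. Otherwise $y$ would have a passive edge and only one active edge, contrary to (3) and (5).

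Since $o(y)\le1$, one of these two tiny vertices lies in $B$, and all its corners are inner. The other end of its link in $P$ is not a 4-vertex of $B$. This proves (∗).

Take a link as in (∗). Both vertices through which it passes lie in $S$. If both its end corners are inner, it is a narrow face, whose coin pays for $P$.

Otherwise it has an end $x\notin B$. At most one edge at $x$ is passive, so $x$ is outer. It is tiny because (a) fails. We charge $P$ to $x$, and check that $x$ can pay.

- If $x$ is a 3-vertex, it has two or three neighbours in $S$. It then has, respectively, one or three corners with both edges going to $S$. It is not charged in case (b), so it has enough coins.
- If $x$ is a 2-vertex, it has one coin left after paying for itself. If it is charged for two patches, its two links form a narrow face of the second kind, which supplies the extra coin.

Thus $\operatorname{loss}(S)\le\sum_{y\in S}o(y)+\phi-1$. Together with (7), this contradicts (2). Proposition 7 and Theorem 1 follow. ∎

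## 3. Degenerate graphs

We prove Theorem 2. Put $\varepsilon=0$ for part (a) and $\varepsilon=1$ for part (b).

Order the vertices so that each has at most $k$ earlier neighbours. Attach leaves to each original vertex of degree less than $11k$ until its degree is $11k$. Place these leaves last, and give the new edges arbitrary lists of size $11k+\varepsilon$. The new leaves themselves will not need colours.

Direct each edge from its earlier end, the *tail*, to its later end, the *head*. Every vertex is the head of at most $k$ edges. For an original vertex $y$, let $E_y$ be the set of edges with tail $y$, and put $D_y=d(y)+\varepsilon$, using the new degree. Then $|E_y|\ge10k$. Shrink the lists so that $|L(e)|=D_y$ for $e\in E_y$.

### 3.1 Tight vertices and markings

A family of colour sets $(A_e)_{e\in E_y}$ is *robust* if
$$\Bigl|\bigcup_{e\in T}A_e\Bigr|\ge D_y-|E_y\setminus T|\qquad\text{for all nonempty }T\subseteq E_y.\tag{8}$$
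By Hall's theorem, a robust family has distinct representatives avoiding any given set of at most $D_y-|E_y|$ colours.

Call $y$ *loose* if every family with $A_e\subseteq L(e)$ and $|A_e|\ge D_y-k+1$ is robust. Otherwise call $y$ *tight*.

A *marking* gives some edges a colour from their lists, called a *mark*, so that edges with the same tail or the same head have different marks. Marks will serve both as final colours and as temporary reservations. Relative to a marking, a colour $c$ is

- *free* on $e$ if $c\in L(e)$ and no edge with the same head as $e$, including $e$ itself, has mark $c$;
- *plentiful* at $y$ if it is free on at least $5k$ edges of $E_y$;
- *secure* at $y$ if it is plentiful at $y$ or is a mark on $E_y$.

For a set $Z$ of tight vertices, a marking is *$Z$-good* if each $y\in Z$ has at least $D_y$ secure colours.

**Lemma 10.** *Under any marking, a tight vertex $y$ has more than $D_y-4k$ plentiful colours.*

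*Proof.* Take a family witnessing tightness and a set $T$ violating (8). Put $A=\bigcup_{e\in T}A_e$, $t=|T|$ and $i=|E_y\setminus T|$. Then
$$D_y-k+1\le|A|<D_y-i,$$
so $i<k$ and $t\ge10k-i>5k$.

Let $D_y-q$ be the number of plentiful colours in $A$. At most $q-i$ colours of $A$ are not plentiful. More than $D_y-2k$ colours of $A$ are free on each edge of $T$. Double counting gives
$$t(D_y-2k)<(D_y-q)t+5k(q-i),$$
that is, $q(t-5k)<2kt-5ki$. If $q\ge4k$, this implies $t<10k-5i/2$, a contradiction. ∎

**Lemma 11.** *If $Z$ is the set of all tight vertices, then a $Z$-good marking exists.*

*Proof.* We use only edges with tight tails. Choose $k$ edges from each $E_y$. Treating tails and heads as separate vertex classes, the chosen edges form a bipartite graph of maximum degree at most $k$. By König's edge-colouring theorem, we can index them by $0,\dots,k-1$ with distinct indices at each tail and each head.

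Index the other edges of each $E_y$ by $k,k+1,\dots$. Let each head prefer smaller indices, breaking ties arbitrarily. Then at most $j$ edges are preferred at its head to an edge of index $j$.

Start with no marks, and run one round for each colour $c$ that occurs in a list. An edge is *eligible* in this round if its list contains $c$ and it is unmarked at the start of the round. Repeat the following while possible.

> Choose a tight $y$ at which $c$ is not secure and which has an eligible edge not yet proposed in this round. Let $y$ propose the edge of largest index among these, and mark it $c$. If its head now has two edges marked $c$, erase the mark on the less preferred one.

The round terminates, since no edge is proposed twice. During the round, the set of heads of edges marked $c$ only grows. Later rounds affect neither these marks nor where $c$ is free. Hence, at the end, no mark on $E_y$ is plentiful at $y$.

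Fix a tight $y$. If all of $E_y$ is marked, Lemma 10 gives at least $D_y$ secure colours. Otherwise, let $e\in E_y$ be the unmarked edge of least index $j$, and consider any $c\in L(e)$. The edge $e$ was eligible in round $c$.

If $e$ was proposed in that round, then an edge preferred to $e$ at its head has mark $c$. This occurs for at most $j$ colours. If $e$ was not proposed, then $c$ is plentiful at $y$ or marks an edge of $E_y$ of index greater than $j$.

This gives at least $D_y-j$ secure colours. The marks on the edges of $E_y$ of indices $0,\dots,j-1$ are $j$ further secure colours. ∎

The next lemma shows that any free colour can be used without harming the vertices still waiting.

**Lemma 12.** *Consider a $Z$-good marking and an unmarked edge $f$ with tail $z\notin Z$. Suppose $c$ is free on $f$ and is not a mark on $E_z$. Then there is a $Z$-good marking in which $f$ has mark $c$, all other edges with tails outside $Z$ are unchanged, and every newly placed mark is $c$.*

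*Proof.* Erase marks on edges with tails in $Z$, one at a time, as long as the marking stays $Z$-good. Erasing a mark never destroys freeness. So it can destroy the security of only that colour, and only at that tail.

When we stop, no $y\in Z$ has a mark on $E_y$ that is plentiful at $y$. Moreover, $E_y$ has fewer than $4k$ marks. Otherwise Lemma 10 would give more than $D_y$ secure colours, and another mark could be erased.

Let $Y$ be the set of vertices of $Z$ at which $c$ is now plentiful. For each $y\in Y$, the set $E_y$ has no mark $c$, and it has at least $k+1$ unmarked edges on which $c$ is free. At least $k$ of these avoid the head of $f$. Each head receives at most $k$ edges. By Hall's theorem, we can choose one such edge for each $y\in Y$, with distinct heads.

Mark these edges and $f$ with $c$. The result is a marking. The colour $c$ stays secure wherever in $Z$ it was secure after the erasures, and other colours are unaffected. ∎

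### 3.2 Proof of Theorem 2

Start with the marking of Lemma 11, and process the original vertices in order. We maintain two conditions.

1. The marking is $Z$-good, where $Z$ is the set of unprocessed tight vertices.
2. All edges with processed tails are marked, and their marks form a proper edge colouring. In part (b), the processed vertices are also coloured, and together these colours form a proper partial total colouring.

Let $z$ be the next vertex. All edges with head $z$ already have their final colours; let $U$ be the set of these colours. In part (b), colour $z$ so as to avoid $U$ and the colours of its earlier neighbours, and add the colour of $z$ to $U$. This is possible because at most $2k$ colours are forbidden. In both parts, $|U|\le D_z-|E_z|$.

For $e\in E_z$, let $A_e$ consist of the colours free on $e$, together with the mark of $e$ if it has one. Then $|A_e|\ge D_z-k+1$. We claim that this family is robust.

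If $z$ is loose, this holds by definition. Suppose $z$ is tight, let $T\subseteq E_z$ be nonempty, and put $i=|E_z\setminus T|$. If $i\ge k-1$, a single set $A_e$ already gives (8). Otherwise $\bigcup_{e\in T}A_e$ contains every colour plentiful at $z$, and all but at most $i$ of the marks on $E_z$. It therefore has at least $D_z-i$ colours. This proves the claim.

Choose distinct colours $c_e\in A_e\setminus U$ for $e\in E_z$. Remove $z$ from $Z$ if it is tight, and erase all marks on $E_z$. The marking is still $Z$-good, and each $c_e$ is free on $e$.

Apply Lemma 12 to each $e\in E_z$ in turn, with the colour $c_e$. Each application places only marks of colour $c_e$, so the colours chosen for the remaining edges stay free. Both conditions now hold with $z$ processed.

When all original vertices have been processed, deleting the added leaves gives the required colouring of $G$. ∎

## 4. Remaining questions

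By [12], the List Edge Colouring Conjecture predicts $\mathrm{ch}'=\Delta$ also for planar graphs with $\Delta\in\{7,8,9\}$. Our proof does not reach these cases. By [13], it also predicts that $\Delta\ge2k$ suffices for $k$-degenerate graphs, so the constant 11 is presumably not optimal. The linear order is optimal: for even $k$, the $k$-degenerate graph $K_{k+1}$ has $\Delta=k$ and $\chi'=k+1$.
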